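\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage{dsfont,amsthm}

\newcommand{\N}{{\mathds N}}
\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\pagestyle{myheadings}
\markright{A short proof for the block bootstrap in Hilbert space}

\title{A short proof of the strong consistency of the block bootstrap for dependent Hilbert space-valued random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dehling, Sharipov and Wendler showed that the nonoverlapping block bootstrap is strongly consistent for the mean of a near epoch dependent sequence in a Hilbert space, assuming $2+\delta$ moments. We give an elementary proof under slightly weaker conditions. It rests on one estimate for the average squared norm of the block sums, and it needs no coupling, no maximal inequality and no limit theorem for dependent variables. The same lemmas yield the accompanying central limit theorem and the application to von Mises statistics.
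\end{abstract}

\noindent {\itshape keywords:} block bootstrap, strong consistency, Hilbert space, near epoch dependence, absolute regularity

\section{Introduction and Main Results}

\subsection{Introduction}

Curves recorded day after day or year after year are naturally modelled as a time series in a Hilbert space, see H\"ormann and Kokoszka \cite{hoer}. The normal limit of their sample mean involves an unknown covariance operator, so confidence regions and critical values are often obtained by resampling. Politis and Romano \cite{poli} justified the stationary bootstrap for bounded, strongly mixing observations. Dehling, Sharipov and Wendler \cite{dsw} proved that the nonoverlapping block bootstrap is almost surely consistent for unbounded, near epoch dependent observations. Our aim is a simple proof of their result, which is Theorem \ref{theo2} below.

The proof in \cite{dsw}, the only one we know under these assumptions, shows that the empirical distribution of the normalized block sums converges to a normal law in the Mallows metric. Its first half establishes weak convergence, using a central limit theorem for the data, Varadarajan's countable class of test functions and a Lipschitz approximation theorem. Its second half treats second moments. It combines truncation with a fourth moment bound obtained by coupling, and with a study of the squared block sums as a new near epoch dependent sequence. Both halves use a maximal inequality of Rademacher--Menshov type and a strong law derived from it.

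We dispense with the first half and shorten the second. The bootstrap mean is a sum of conditionally independent terms, so it is enough to know that their variances converge and that no term is large. Two observations provide this.
\begin{enumerate}
\item For bounded data, the variance of the average squared norm of the block sums can be bounded by a single count of quadruples of indices. The count handles the dependence within and between blocks at once.
\item The partial sums of these squared norms increase with the number of blocks. Pointwise convergence to a linear function is therefore uniform. This replaces the maximal inequality, controls the random centering, and shows that the largest block sum is negligible.
\end{enumerate}

Several ingredients are not new. For real-valued data, the reduction to variances and a Lindeberg condition can be found in Sharipov and Wendler \cite{shar}, who build on Shao and Yu \cite{shao} and Peligrad \cite{peli}; see also Tewes, Politis and Nordman \cite{tewe}. The truncation in Lemma \ref{lem4} is the one used in \cite{dsw}. Lemma \ref{lem1} is a variant of inequalities of Yoshihara \cite{yosh} and of Borovkova, Burton and Dehling \cite{boro}. Sorting indices by their gaps is the classical way to bound fourth moments, see Billingsley \cite{bill}. Monotonicity is used as in the Glivenko--Cantelli theorem and in Etemadi's proof of the strong law \cite{etem}. All lemmas are proved in full.

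The next three subsections state the results, numbered as in \cite{dsw}. Section \ref{sec2} contains five lemmas and Section \ref{sec3} the remaining proofs. The central limit theorem is included to show that the bootstrap has the right limit. It is not used in the proof of Theorem \ref{theo2}.

\subsection{Central Limit Theorem for Functionals of Absolutely Regular Sequences}

Throughout, $H$ is a real separable Hilbert space, and $\|U\|_r$ is the $L_r$-norm of $\|U\|$ for an $H$-valued random variable $U$. Let $(\xi_j)_{j\in\Z}$ be a stationary sequence in a separable measurable space, and put $\F_s^t=\sigma(\xi_j: s\le j\le t)$. The sequence is absolutely regular if
\[
\beta_m=E\sup_{A\in\F_m^\infty}\big(P(A|\F_{-\infty}^0)-P(A)\big)\to0 .
\]
We use these coefficients only through their standard description by total variation, see Bradley \cite[Chapter 3]{brad}. If $\eta$ and $\zeta$ take values in Polish spaces and are measurable with respect to $\F_{-\infty}^t$ and $\F_{t+m}^\infty$ respectively, then
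\begin{equation}\label{tv}
\text{the measure }\big|P_{(\eta,\zeta)}-P_\eta\otimes P_\zeta\big|\text{ has total mass at most }2\beta_m .
\end{equation}
Let $X_j=f((\xi_{j+i})_{i\in\Z})$ for a measurable $H$-valued function $f$. The sequence $(X_j)_{j\in\Z}$ is called a 1-approximating functional, or near epoch dependent, with constants $a_m\to0$ if there are measurable functions $f_m$ such that
\[
E\|X_0-f_m(\xi_{-m},\ldots,\xi_m)\|\le a_m,\qquad m\ge1.
\]
We write $\mu=EX_0$ and define the long run covariance operator $V$ by
\begin{equation}\label{V}
\langle Vx,y\rangle=\sum_{j\in\Z}E\langle X_0-\mu,x\rangle\langle X_j-\mu,y\rangle .
\end{equation}

\begin{theorem}\label{theo1}
Let $(X_j)_{j\in\Z}$ be a 1-approximating functional as above. Suppose that for some $\delta>0$
\begin{enumerate}
\item $E\|X_0\|^{2+\delta}<\infty$,
\item $\sum_m a_m^{\delta/(1+\delta)}<\infty$,
\item $\sum_m\beta_m^{\delta/(2+\delta)}<\infty$.
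\end{enumerate}
Then $S_n=n^{-1/2}\sum_{j=1}^n(X_j-\mu)$ converges in distribution to a Gaussian random variable $N_1$ with law $N(0,V)$, and $E\|S_n\|^2\to E\|N_1\|^2$.
\end{theorem}

This is Theorem 1.1 of \cite{dsw}. Related results under $L_2$ near epoch dependence are due to Chen and White \cite{chen}.

\subsection{Block Bootstrap in a Hilbert Space}

For a block length $p=p_n$, let $k=\lfloor n/p\rfloor$ and $B_i=\{(i-1)p+1,\ldots,ip\}$. The nonoverlapping block bootstrap, which goes back to Carlstein \cite{carl}, makes $k$ independent uniform draws from the blocks $(X_j)_{j\in B_i}$, $i\le k$, and joins them into a sample $X_1^\star,\ldots,X_{kp}^\star$. Put
\[
\bar X_n^\star=\frac1{kp}\sum_{j=1}^{kp}X_j^\star,\qquad \bar X_{kp}=\frac1{kp}\sum_{j=1}^{kp}X_j .
\]
The symbols $E^\star$ and $\Rightarrow^\star$ stand for expectation and weak convergence conditionally on the data.

\begin{theorem}\label{theo2}
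Let $(X_j)_{j\in\Z}$ be a 1-approximating functional as above. Suppose that for some $0<\delta'<\delta$
\begin{enumerate}
\item $E\|X_0\|^{2+\delta}<\infty$,
\item $\sum_m a_m^{\delta'/(1+\delta')}<\infty$ and $\sum_m ma_m<\infty$,
\item $\sum_m\beta_m^{\delta'/(2+\delta')}<\infty$ and $\sum_m m\beta_m<\infty$.
\end{enumerate}
Suppose also that $p_n\to\infty$, that $p_n=O(n^{1-c_1})$ for some $c_1>0$, and that $p_n=p_{2^l}$ whenever $2^{l-1}<n\le2^l$. Then, with probability one,
\[
T_n^\star:=\sqrt{kp}\,\big(\bar X_n^\star-\bar X_{kp}\big)\Rightarrow^\star N(0,V).
\]
\end{theorem}

This contains Theorem 1.2 of \cite{dsw}, where it is assumed in addition that $\sum_m m^{3/2}a_m<\infty$ and that $p_n$ is nondecreasing. The earlier almost sure result for unbounded, real-valued near epoch dependent data \cite{shar} requires $4+\delta$ moments, as does the sequential version of Sharipov, Tewes and Wendler \cite{stw}. For moving and tapered blocks of functional data, see Pilavakis, Paparoditis and Sapatinas \cite{pila}.

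\subsection{Application to von Mises Statistics}

In this subsection the $X_j$ are real-valued. Let $h:\R^2\to\R$ be symmetric, positive definite, Lipschitz-continuous with constant $L$, and degenerate in the sense that $Eh(x,X_0)=0$ for all $x$. The von Mises statistic and its bootstrap version are
\[
V_n=\frac1{n^2}\sum_{i,j=1}^nh(X_i,X_j),\qquad
V_n^\star=\frac1{(kp)^2}\sum_{i,j=1}^{kp}\big(h(X_i^\star,X_j^\star)-2h(X_i^\star,X_j)+h(X_i,X_j)\big).
\]

\begin{theorem}\label{theo3}
Let $(X_j)_{j\in\Z}$ be a real-valued 1-approximating functional, and let $p_n$ be as in Theorem \ref{theo2}. Suppose that for some $0<\delta'<\delta$
\begin{enumerate}
\item $E\,h(X_0,X_0)^{1+\delta}<\infty$,
\item $\sum_m a_m^{\delta'/(1+2\delta')}<\infty$ and $\sum_m m\sqrt{a_m}<\infty$,
\item $\sum_m\beta_m^{\delta'/(1+\delta')}<\infty$ and $\sum_m m\beta_m<\infty$.
\end{enumerate}
Then $nV_n$ converges in distribution, and almost surely the conditional distribution of $kpV_n^\star$ has the same limit.
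\end{theorem}

The deduction follows \cite{dsw}. Let $\Phi(x)=h(x,\cdot)$ in the reproducing kernel Hilbert space of $h$, so that $\langle\Phi(x),\Phi(y)\rangle=h(x,y)$. Then $\|\Phi(x)-\Phi(y)\|^2\le2L|x-y|$. Hence the space is separable, and by Jensen's inequality $(\Phi(X_j))_j$ is 1-approximating with constants $\sqrt{2La_m}$. This sequence is centered by degeneracy, and it satisfies the conditions of Theorems \ref{theo1} and \ref{theo2} with $2\delta$ and $2\delta'$. For it, $\|S_n\|^2=nV_n$ and $\|T_n^\star\|^2=kpV_n^\star$, so the continuous mapping theorem proves Theorem \ref{theo3}.

\section{Preliminary Results}\label{sec2}

From now on $\mu=0$, which is no loss of generality. We set $f_0=0$, $a_0=E\|X_0\|$, $\beta_0=1$ and $\theta_m=a_m+\beta_m$. Constants $C$ may change from line to line. They depend only on the exponents, the moments of $X_0$ and the sequences $(a_m)$ and $(\beta_m)$.

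We call $U=(U_j)_{j\in\Z}$ a \emph{transform} of $X$ if $U_j=g(X_j)$ for some $g:H\to H$ with Lipschitz constant at most $2$. For arbitrary $k,p\ge1$ we write
\[
Y_i(U)=\frac1{\sqrt p}\sum_{j\in B_i}U_j,\qquad Q_{k,p}(U)=\frac1k\sum_{i=1}^k\|Y_i(U)\|^2 .
\]

\begin{lemma}\label{lem1}
Let $\Lambda$ be a $q$-linear form on $H$ with $|\Lambda(x_1,\ldots,x_q)|\le\prod_i\|x_i\|$, and let $2\le q<r\le\infty$. Let $U$ be a transform of $X$ with $M=\|U_0\|_r<\infty$, and let $U'$ be an independent copy of $U$. If $t_1\le\dots\le t_q$ and $t_{s+1}-t_s\ge3m$ for some $s<q$ and some integer $m\ge0$, then
\begin{multline*}
\big|E\Lambda(U_{t_1},\ldots,U_{t_q})-E\Lambda(U_{t_1},\ldots,U_{t_s},U'_{t_{s+1}},\ldots,U'_{t_q})\big|\\
\le 8qM^{q-\rho}a_m^\rho+2M^q\beta_m^{1-q/r},
\end{multline*}
where $\rho=(r-q)/(r-1)$, and $\rho=1$ if $r=\infty$.
\end{lemma}

\begin{proof}
Let $\hat U_j=E[U_j|\F_{j-m}^{j+m}]$, and define $\hat U_j'$ in the same way from an independent copy of $\xi$. Then $\|\hat U_j\|_r\le M$ and
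\begin{equation}\label{local}
\|U_j-\hat U_j\|_1\le2\,\|U_0-g(f_m(\xi_{-m},\ldots,\xi_m))\|_1\le4a_m .
\end{equation}
Define $w$ by $1/w=1-(q-1)/r=\rho+(1-\rho)/r$. Interpolation gives $\|U_j-\hat U_j\|_w\le(4a_m)^\rho(2M)^{1-\rho}$. In both expectations, replace $U,U'$ by $\hat U,\hat U'$, one argument at a time. By H\"older's inequality, each of these $2q$ replacements costs at most $4M^{q-\rho}a_m^\rho$.

Let $\nu$ and $\nu'$ be the laws on $H^q$ of the two resulting vectors, and let $\tau=|\nu-\nu'|$. Then $\tau\le\nu+\nu'$, and $\tau(H^q)\le2\beta_m$ by (\ref{tv}). H\"older's inequality for the measure $\tau$ bounds the remaining difference by
\[
\int\prod_{i=1}^q\|x_i\|\,d\tau\le(2\beta_m)^{1-q/r}\big(2^{1/r}M\big)^q=2M^q\beta_m^{1-q/r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Assume the conditions of Theorem \ref{theo1}. Let $U$ be a centered transform of $X$ and $M=\|U_0\|_{2+\delta}$. Then for every finite set $J\subset\Z$
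\begin{equation}\label{second}
E\Big\|\sum_{j\in J}U_j\Big\|^2\le C(M+M^2)|J|,
\end{equation}
and as $n\to\infty$
\begin{equation}\label{sigma}
\frac1nE\Big\|\sum_{j=1}^nU_j\Big\|^2\to\sigma^2(U):=\sum_{j\in\Z}E\langle U_0,U_j\rangle\le C(M+M^2).
\end{equation}
Moreover, the series (\ref{V}) converges absolutely and defines a bounded symmetric operator.
\end{lemma}

\begin{proof}
Lemma \ref{lem1} with $q=2$, $r=2+\delta$ and $m=\lfloor|j|/3\rfloor$ gives $\sum_j|E\langle U_0,U_j\rangle|\le C(M+M^2)$. Expanding the squares yields (\ref{second}) and, by dominated convergence, (\ref{sigma}). The same bound for the form $\langle\cdot,x\rangle\langle\cdot,y\rangle$ with unit vectors $x,y$ gives the absolute convergence of (\ref{V}) and the boundedness of $V$. Symmetry follows from stationarity.
\end{proof}

The next lemma is the count mentioned in the introduction.

\begin{lemma}\label{lem3}
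Let $Z$ be a centered transform of $X$ with $\|Z_0\|_\infty\le K$, where $K\ge1$. Then for all $k,p\ge1$
\[
\Var Q_{k,p}(Z)\le\frac{CK^4}{k}\sum_{u=0}^{kp}(u+1)\theta_{\lfloor u/3\rfloor}.
\]
\end{lemma}

\begin{proof}
We have
\[
(kp)^2\Var Q_{k,p}(Z)=\sum_{i,i'=1}^k\ \sum_{j_1,j_2\in B_i}\ \sum_{j_3,j_4\in B_{i'}}\Cov\big(\langle Z_{j_1},Z_{j_2}\rangle,\langle Z_{j_3},Z_{j_4}\rangle\big).
\]
Arrange $j_1,\ldots,j_4$ in nondecreasing order, and let $u_1,u_2,u_3$ be the successive gaps. Each index shares a block with its partner, so $u_1,u_3<p$. Put
\[
u=\begin{cases}u_2&\text{if }u_2\ge p,\\ \max(u_1,u_3)&\text{if }u_2<p.\end{cases}
\]
We claim that the covariance is at most $CK^4\theta_{\lfloor u/3\rfloor}$ in absolute value, and use Lemma \ref{lem1} with $r=\infty$.

If $u_2\ge p$, the middle gap separates $\{j_1,j_2\}$ from $\{j_3,j_4\}$, and the covariance is exactly the difference estimated in that lemma. If $u_2<p$, a gap of length $u$ separates one index, say $j_1$, from the other three. A multilinear form has mean zero when one argument is centered and independent of the others. So the lemma, with $q=4$ and $q=2$, gives
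\[
\big|E[\langle Z_{j_1},Z_{j_2}\rangle\langle Z_{j_3},Z_{j_4}\rangle]\big|\le CK^4\theta_{\lfloor u/3\rfloor},\qquad
\big|E\langle Z_{j_1},Z_{j_2}\rangle\big|\le CK^2\theta_{\lfloor u/3\rfloor},
\]
and the claim follows.

A given value $u<p$ arises from at most $2(u+1)p$ triples $(u_1,u_2,u_3)$, and a given value $u\ge p$ from at most $p^2\le up$ triples. There are at most $kp$ choices for the smallest index and $24$ orderings. Thus at most $48kp^2(u+1)$ terms belong to $u$. Summing over $u$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem4}
Under conditions 1--3 of Theorem \ref{theo2} there is a $\gamma\in(0,1)$ such that for all $k,p\ge1$
\[
E\big|Q_{k,p}(X)-EQ_{k,p}(X)\big|\le Ck^{-\gamma}.
\]
\end{lemma}

\begin{proof}
For $K\ge1$, let $\phi_K$ be the nearest point projection onto the ball $\{\|x\|\le K\}$. It is 1-Lipschitz, so
\begin{equation}\label{trunc}
Z_j=\phi_K(X_j)-E\phi_K(X_0),\qquad R_j=X_j-Z_j
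\end{equation}
are centered transforms of $X$, and $\|Z_0\|_\infty\le2K$. With $r=2+\delta'$ and $\epsilon=(\delta-\delta')/(2r)$,
\[
\|R_0\|_r\le2\big(E\|X_0\|^r\mathds 1_{\{\|X_0\|>K\}}\big)^{1/r}\le CK^{-2\epsilon}.
\]
By (\ref{second}) with $\delta'$ in place of $\delta$, we get $\|Y_i(R)\|_2\le CK^{-\epsilon}$ and $\|Y_i(X)\|_2\le C$. Since
\[
\|Y_i(X)\|^2-\|Y_i(Z)\|^2=\langle Y_i(R),2Y_i(X)-Y_i(R)\rangle,
\]
the Cauchy--Schwarz inequality gives $E|Q_{k,p}(X)-Q_{k,p}(Z)|\le CK^{-\epsilon}$. Together with Lemma \ref{lem3} and $\sum_m m\theta_m<\infty$, this yields
\[
E\big|Q_{k,p}(X)-EQ_{k,p}(X)\big|\le C\big(K^{-\epsilon}+K^2k^{-1/2}\big).
\]
Take $K=k^{1/8}$ and $\gamma=\min(\epsilon/8,1/4)$.
\end{proof}

The last lemma is the usual passage from one dimension to $H$. Fix an orthonormal basis $(e_i)$ and a countable dense subset $D$ of the unit sphere. Let $\Pi_d$ be the orthogonal projection onto $\{e_i:i\le d\}^\perp$, so that $\Pi_0$ is the identity. Under the conditions of Theorem \ref{theo1}, dominated convergence and (\ref{sigma}) show that
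\begin{equation}\label{tail}
\sigma^2(\Pi_dX)\to0\qquad\text{as }d\to\infty .
\end{equation}

\begin{lemma}\label{lem5}
Assume the conditions of Theorem \ref{theo1}. Let $T_n$ be square integrable $H$-valued random variables such that, for all $d\ge0$ and $v\in D$,
\[
E\|\Pi_dT_n\|^2\to\sigma^2(\Pi_dX),\qquad \langle T_n,v\rangle\Rightarrow N(0,\langle Vv,v\rangle).
\]
Then the law $N(0,V)$ exists and $T_n\Rightarrow N(0,V)$.
\end{lemma}

\begin{proof}
The sequence $E\|T_n\|^2$ is bounded. For each $n$, $E\|\Pi_dT_n\|^2$ decreases to $0$ as $d\to\infty$, so (\ref{tail}) implies $\sup_nE\|\Pi_dT_n\|^2\to0$. Given $\epsilon>0$, choose $d_j$ for which this supremum is at most $\epsilon8^{-j}$. The set
\[
\{x:\|x\|\le b,\ \|\Pi_{d_j}x\|\le2^{-j}\text{ for all }j\ge1\}
\]
is compact. For large $b$, Chebyshev's inequality shows that it contains each $T_n$ with probability at least $1-2\epsilon$. Hence $(T_n)$ is tight. The characteristic functional of any limit point equals $\exp(-\langle Vx,x\rangle/2)$ on the multiples of elements of $D$, and by continuity on all of $H$. Prokhorov's theorem finishes the proof.
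\end{proof}

\section{Proofs of Main Results}\label{sec3}

We use Lyapunov's theorem in the following form. Consider a triangular array of centered real random variables, independent within rows. If the sums of the variances tend to $s^2\ge0$ and the sums of the fourth moments tend to $0$, then the row sums converge in distribution to $N(0,s^2)$. The two proofs below are independent of each other.

\begin{proof}[Proof of Theorem \ref{theo1}]
By (\ref{sigma}), $E\|\Pi_dS_n\|^2\to\sigma^2(\Pi_dX)$ for all $d\ge0$. Since $\sigma^2(X)=\sum_{i\le d}\langle Ve_i,e_i\rangle+\sigma^2(\Pi_dX)$, it follows from (\ref{tail}) that $\sigma^2(X)$ is the trace of $V$, which is the second moment of $N(0,V)$. By Lemma \ref{lem5}, it remains to prove asymptotic normality for $H=\R$. In (\ref{trunc}) we have $\|R_0\|_{2+\delta}\to0$ as $K\to\infty$. By (\ref{second}), the normalized sums of $Z$ then approximate $S_n$ in $L_2$ uniformly in $n$, and in particular $\sigma^2(Z)\to\sigma^2(X)$. So we may assume that $X_0$ is bounded.

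We use Bernstein's blocks, as in Ibragimov \cite{ibra}. After replacing $a_m$ by $\min_{j\le m}a_j$, the summable sequence $\theta_m$ is nonincreasing, so $m\theta_m\to0$. For $p=\lfloor\sqrt n\rfloor$ we can therefore choose $m=o(p)$ with $p\theta_m\to0$. For $i\le p$, let $W_i$ be $n^{-1/2}$ times the sum of the $X_j$ over the first $p-3m$ indices of $B_i$. Only $o(n)$ indices are left out, so $S_n-\sum_iW_i\to0$ in $L_2$ by (\ref{second}). Now replace each $X_j$ by $\hat X_j$ using (\ref{local}), split off one block at a time using (\ref{tv}), and return to the $X_j$. This gives
\[
\big|Ee^{\mathrm it(W_1+\dots+W_p)}-(Ee^{\mathrm itW_1})^p\big|\le8|t|pa_m+2p\beta_m\to0,
\]
so the $W_i$ may be taken to be independent. By (\ref{sigma}), $pEW_1^2\to\sigma^2(X)$. Finally $pW_1^2\le Q_{1,p-3m}(X)$, so (\ref{second}) and Lemma \ref{lem3} give
\[
pEW_1^4\le\frac Cp\Big(1+\sum_{u=0}^p(u+1)\theta_{\lfloor u/3\rfloor}\Big)\to0 .
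\]
Lyapunov's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Lemmas \ref{lem2} and \ref{lem5} apply with $\delta'$ in place of $\delta$. Write $Y_i=Y_i(X)$, $\bar Y=k^{-1}\sum_{i\le k}Y_i$ and $\sigma^2=\sigma^2(X)$. Then
\begin{equation}\label{boot}
T_n^\star=\frac1{\sqrt k}\sum_{i=1}^k(Y_i^\star-\bar Y),
\end{equation}
where, given the data, the $Y_i^\star$ are independent uniform draws from $Y_1,\ldots,Y_k$. We first show that almost surely, as $n\to\infty$,
\begin{equation}\label{three}
\frac1k\sum_{i=1}^k\|Y_i\|^2\to\sigma^2,\qquad \bar Y\to0,\qquad \frac1k\max_{i\le k}\|Y_i\|^2\to0 .
\end{equation}

All $n$ with $2^{l-1}<n\le2^l$ have the same block length $p$, and hence the same $Y_i$. Put $\kappa_l=2^l/p$, so that $1/\kappa_l=O(2^{-c_1l})$. For $t\in[0,1]$ define
\[
F_l(t)=\frac1{\kappa_l}\sum_{1\le i\le t\kappa_l}\|Y_i\|^2,\qquad G_l(t)=\frac1{\kappa_l}\sum_{1\le i\le t\kappa_l}Y_i .
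\]
As $p\to\infty$, (\ref{sigma}) gives $EF_l(t)\to t\sigma^2$. Lemma \ref{lem4} with $\lfloor t\kappa_l\rfloor$ blocks, and (\ref{second}), give
\[
E|F_l(t)-EF_l(t)|\le C\kappa_l^{-\gamma},\qquad E\|G_l(t)\|^2\le C\kappa_l^{-1}.
\]
Both bounds are summable in $l$. So almost surely $F_l(t)\to t\sigma^2$ and $G_l(t)\to0$ for all rational $t\in[0,1]$. For every integer $w\ge1$, the monotonicity of $F_l$ and the Cauchy--Schwarz inequality yield, respectively,
\begin{align*}
\sup_t|F_l(t)-t\sigma^2|&\le\max_{0\le j\le w}\big|F_l(j/w)-j\sigma^2/w\big|+\sigma^2/w,\\
\sup_t\|G_l(t)\|&\le\max_{0\le j\le w}\|G_l(j/w)\|+\sqrt{(1/w+1/\kappa_l)F_l(1)} .
\end{align*}
Letting $l\to\infty$ and then $w\to\infty$, we see that both suprema tend to $0$ almost surely. The jumps of $F_l$ are the numbers $\|Y_i\|^2/\kappa_l$, and each is at most $2\sup_t|F_l(t)-t\sigma^2|$. So the largest jump tends to $0$ as well.

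For $2^{l-1}<n\le2^l$, the number $t_n=k/\kappa_l$ lies in $[1/2-1/\kappa_l,1]$. The first two quantities in (\ref{three}) equal $F_l(t_n)/t_n$ and $G_l(t_n)/t_n$, and the third is at most the largest jump divided by $t_n$. This proves (\ref{three}).

For every orthogonal projection $\Pi$, the sequence $(\Pi X_j)_j$ also satisfies the conditions of the theorem. Applying (\ref{three}) to it, we obtain almost surely
\begin{equation}\label{proj}
E^\star\|\Pi T_n^\star\|^2=\frac1k\sum_{i=1}^k\|\Pi Y_i\|^2-\|\Pi\bar Y\|^2\to\sigma^2(\Pi X).
\end{equation}
Fix a realization of the data for which (\ref{three}) holds, and for which (\ref{proj}) holds for the countably many projections $\Pi_d$, $d\ge0$, and $\langle\cdot,v\rangle v$, $v\in D$. For $v\in D$, (\ref{proj}) says that the conditional variance of $\langle T_n^\star,v\rangle$ tends to $\langle Vv,v\rangle$. By (\ref{boot}), this variable is a sum of independent centered terms bounded by $b_n=2k^{-1/2}\max_{i\le k}\|Y_i\|$, and $b_n\to0$ by (\ref{three}). The sum of their fourth moments is at most $b_n^2$ times the variance. So Lyapunov's theorem gives $\langle T_n^\star,v\rangle\Rightarrow^\star N(0,\langle Vv,v\rangle)$. Lemma \ref{lem5}, applied to the conditional laws, now yields $T_n^\star\Rightarrow^\star N(0,V)$.
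\end{proof}

\end{document}
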